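\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Non-locality of interactions and the transverse stability of solitons in a Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar solitons of the modified Gross-Pitaevskii equation (MGPE) and determine how the non-locality $\gamma$ changes the wavenumber $k_c$ below which they are transversely unstable. For the bright soliton, $k_c$ decreases strictly with $\gamma$ and obeys $2.9<(1+\gamma)k_c^2\le3$. This soliton is nonlinearly stable in every uniform waveguide narrower than the critical one. For the black soliton, $k_c$ falls strictly from $1$ to $0.804$ over the whole range of existence, and it exceeds the cutoff of every moving dark soliton. For moving solitons the effect changes sign. At each $\gamma$ there is exactly one speed below which non-locality narrows the unstable band and above which it widens it. This speed lies between $1/\sqrt5$ and $2/3$ of the sound speed, and tends to $0.5037$ of it as $\gamma\to0$. All results are proved analytically.
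\end{abstract}

\maketitle

\section{Introduction}

A soliton in a Bose-Einstein Condensate (BEC) is a one-dimensional structure inside a three-dimensional gas. It survives only if the gas is too narrow to hold the transverse modulations that would break it up. The allowed width is set by a cutoff wavenumber $k_c$, which is known exactly for the local Gross-Pitaevskii (GP) equation \cite{ZR,KT}.

The finite range of the interactions adds a gradient term to the GP equation and gives the MGPE \cite{MGPE}. Its exact solitons were found by Kr\'olikowski and Bang in optics \cite{KB}. Pendse and Bhattacharyay \cite{PB} examined them in a BEC with the Vakhitov-Kolokolov (VK) criterion, and concluded that they are stable in one dimension and that non-locality enhances this stability. They left open whether non-locality also acts against transverse modes, so that weaker confinement would suffice.

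One-dimensional stability is now known rigorously for bright solitons \cite{IK,CJS} and for dark ones \cite{dLLQ,LQ1,LQ2}. Less is known about the transverse problem. The MGPE is an Euler-Korteweg system, whose planar solitons on a nonzero background are known to be transversely unstable \cite{BG,RT,Pad}. Those theorems do not give the size of the unstable band or its dependence on the model. For a diffusive non-local response, asymptotic and numerical studies find that the instability is suppressed, both for bright solitons \cite{LLK} and for dark solitons at $0$, $0.2$ and $0.4$ of the sound speed \cite{ATF}.

In this paper we answer the question of Ref.~\cite{PB} for uniform waveguides, at every speed and every admissible non-locality $\gamma>0$. In the units of Sec.~II we prove the following.

\begin{enumerate}
\item[(i)] For the bright soliton, $k_c$ decreases strictly with $\gamma$, and $2.9<(1+\gamma)k_c^2\le3$. The soliton is nonlinearly orbitally stable in a waveguide narrower than the critical one, and linearly unstable in a wider one.

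\item[(ii)] For the black soliton, $k_c$ decreases strictly on $0\le\gamma<1$, from $1$ to $\sqrt{1-q^2}\approx0.804$, where $q=\cos(\pi q/2)$. Every moving dark soliton has a smaller cutoff than the black soliton with the same $\gamma$.

\item[(iii)] For each $0<\gamma<1$ there is a speed $U_*(\gamma)\in(1/\sqrt5,\,2/3)$ such that the cutoff of the dark soliton with speed $U$ is below its local GP value for $U<U_*$, and above it for $U>U_*$. As $\gamma\to0$, $U_*$ tends to an algebraic number close to $0.5037$.
\end{enumerate}

The suggestion of Ref.~\cite{PB} is therefore correct for bright solitons and slow dark solitons, and false for fast dark solitons.

Section II recalls the local thresholds, and Sec.~III sets up the stability problem for the MGPE. Bright solitons are treated in Sec.~IV and dark solitons in Sec.~V. Section VI discusses the scope of the results.

\section{Transverse instability in local GP equation}

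We measure density in units of $n_0$, length in units of $\sqrt2\xi_0=\hbar/\sqrt{mgn_0}$ and time in units of $\hbar/gn_0$. Here $n_0$ is the peak density of a bright soliton or the background density of a dark one. The sound speed on the background is then $1$.

The bright soliton $\sech x$ is unstable to transverse wavenumbers with $0<k^2<3$ \cite{ZR}. The dark soliton with speed $U\in[0,1)$ is unstable for $0<k<k_0$, where \cite{KT}
\[
k_0^2=2\sqrt{1-U^2+U^4}-1-U^2 .
\]
We will use this result in the equivalent form
\begin{equation}\label{KT}
k_0^2=(1-U^2)z_0,\qquad z_0\Big(1+\frac{4\eta}{3+z_0}\Big)=1,\qquad \eta=\frac{U^2}{1-U^2},
\end{equation}
with $0<z_0\le1$.

\section{The MGPE}

In these units the MGPE reads
\begin{equation}\label{mgpe}
i\psi_t=-\tfrac12\nabla^2\psi\pm\Big(|\psi|^2+\frac\gamma4\nabla^2|\psi|^2\Big)\psi,\qquad \gamma=\frac{2g_2}{\xi_0^2}\ge0 .
\end{equation}
The upper sign is the repulsive case, and $g_2=a^2/3-ar_e/2$ is fixed by the scattering length $a$ and the effective range $r_e$.

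A uniform waveguide is a domain $\mathbb R\times\Sigma$ with axial coordinate $x$. The section $\Sigma$ has dimension one or two. It is either a flat torus or a smooth, bounded, connected domain with Neumann conditions. Let $k_1^2$ be the lowest nonzero eigenvalue of $-\nabla_\perp^2$ on $\Sigma$. For a slab of width $D$, for example, $k_1=\pi/D$.

We shall bring the linearized equation for a transverse mode of wavenumber $k>0$ to the form
\begin{equation}\label{lin}
w_t=\frac{\Omega(x)}2\begin{pmatrix}0&1\\-1&0\end{pmatrix}(H+k^2)w .
\end{equation}
The function $\Omega$ is smooth and lies between two positive constants. The operator $H$ is self-adjoint with form domain $H^1(\mathbb R;\mathbb R^2)$. Its negative spectrum will consist of one simple eigenvalue $-k_c^2$. As in Ref.~\cite{RT}, this eigenvalue controls the instability.

For $k>k_c$, the conserved form $\langle w,(H+k^2)w\rangle$ is equivalent to the squared $H^1$ norm, so all solutions stay bounded. For $0<k<k_c$, the operator $H+k^2$ is invertible and has one negative direction. The Hamiltonian index theorem (Theorem 2.3 of Ref.~\cite{LZ}) states that, for an invertible energy operator, the number of negative directions equals the number of positive real eigenvalues of the flow plus an even non-negative integer. Hence there is exactly one positive real eigenvalue. The unstable band thus ends exactly at $k_c$, and the waveguide is critical when $k_1=k_c$.

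Both kinds of soliton are built from one function. For $0\le\beta<1$, define $s(\zeta)$ by
\begin{equation}\label{s}
s'=\frac{1-\sigma}{\omega},\qquad s(0)=0,\qquad \sigma=s^2,\qquad \omega=\sqrt{1-\beta\sigma}.
\end{equation}
Primes on profiles denote $d/d\zeta$. With $W=(1-\sigma)/\omega^2$ one has $1-\sigma\le W\le1$ and
\begin{equation}\label{id}
\beta\sigma W=W-1+\sigma,\qquad \omega'=-\beta sW,\qquad (s/\omega)'=W/\omega^2,\qquad V:=s''/s=-2W+\beta W^2 .
\end{equation}

The dependence on $\beta$ is clearest in the variable $\tau$ defined by $s=\tanh\tau$, for which $d\zeta=\omega\,d\tau$. Dots denote $d/d\tau$. Let $\chi=s$ or $\chi=s\sqrt{1-\sigma}$. Away from the origin,
\begin{equation}\label{square}
\Big(p'^2+\frac{\chi''}{\chi}p^2\Big)d\zeta=\Big[\frac1\omega\Big(\dot p-\frac{\dot\chi}{\chi}p\Big)^2+\frac{d}{d\tau}\Big(\frac{\dot\chi\,p^2}{\omega\chi}\Big)\Big]d\tau .
\end{equation}
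Subtract the same identity at $\beta=0$. Since $\omega^{-1}-1=O(s^2)$, the remaining total derivative is regular and integrates to zero. As a result, each quadratic form whose ground state we need below has the structure
\[
Q_\beta[w]=Q_0[w]+\int(\omega^{-1}-1)|\mathcal Dw|^2d\tau,\qquad \|w\|^2=\int\omega|w|^2d\tau ,
\]
where $\mathcal D$ does not depend on $\beta$. These forms are analytic in $\beta$ on $H^1$. A simple isolated eigenvalue $-z<0$ is therefore analytic too. For its normalized eigenfunction $w$, the Hellmann-Feynman formula gives
\begin{equation}\label{HF}
\partial_\beta z=-\int\frac{\sigma}{2\omega^2}\Big(\frac{|\mathcal Dw|^2}{\omega}-z\omega|w|^2\Big)d\tau\le\frac{z}{2(1-\beta)} .
\end{equation}

We also use Barta's comparison \cite{Barta}. Suppose that a Schr\"odinger operator $L$ has ground state energy $-z$, and that $-Lp=\mathcal Bp$ for a positive $p\in H^2$. Pairing with the positive ground state gives $\inf\mathcal B\le z\le\sup\mathcal B$.

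\section{Bright soliton in an attractive MGPE}

By Galilean invariance we may take the soliton at rest. It is $\psi=f(x)e^{i\alpha t/2}$, with \cite{KB}
\[
f_x^2=\frac{f^2(\alpha-f^2)}{1+\gamma f^2}.
\]
The number of atoms per unit cross-section is $\sqrt\alpha\int_0^1\sqrt{(1+\gamma\alpha r)/(1-r)}\,dr$. Its derivative in $\alpha$ is positive, which is the VK condition. In our units $\alpha=1$, and
\[
f^2=1-\sigma,\qquad \zeta=\frac{x}{\sqrt{1+\gamma}},\qquad \beta=\frac{\gamma}{1+\gamma}.
\]

The soliton is a critical point of the conserved action
\[
S=\int|\nabla\psi|^2+\frac\gamma4\big|\nabla|\psi|^2\big|^2+|\psi|^2-|\psi|^4 .
\]
We use the change of unknown of Ref.~\cite{CJ}. Put $v=G(|\psi|)$, where $G(f)=\int_0^f\sqrt{1+\gamma r^2}\,dr$, and let $F=G^{-1}$. Then
\begin{equation}\label{split}
S=K(\psi)+S_1(v),\qquad K=\|\nabla\psi\|^2-\|\nabla|\psi|\|^2\ge0,\qquad S_1=\int|\nabla v|^2+F(v)^2-F(v)^4 .
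\end{equation}
The profile $v_0=G(f)$ has $v_{0,x}=-\chi$, where $\chi=s\sqrt{1-\sigma}$.

Set $\Omega=\sqrt{1+\gamma f^2}$ and $w=(\Omega\,{\rm Re}\,\delta\psi,\ {\rm Im}\,\delta\psi)$ in the rotating frame. The linearized equation becomes Eq.~(\ref{lin}) with
\[
H={\rm diag}\Big(-\partial_x^2+\frac{\chi_{xx}}{\chi},\ -\partial_x^2+\frac{f_{xx}}{f}\Big).
\]
The second entry is non-negative because $f>0$. The first has a zero mode $\chi$ with one node, so it has exactly one negative eigenvalue. Therefore $k_c^2=(1-\beta)z$, where $-z$ is the ground state energy of
\[
L_+=-\partial_\zeta^2+\frac{6\sigma-5+\beta(1-2\sigma)W}{\omega^2}.
\]
Equation (\ref{HF}) gives $\partial_\beta\ln k_c^2\le-1/[2(1-\beta)]$. Thus $k_c$ decreases strictly with $\gamma$.

To locate $z$, take $p=f^{2-\beta}$, for which $p'/p=-(2-\beta)s/\omega$. Using Eq.~(\ref{id}),
\[
-L_+p=\Big(3-\frac{\beta(1-\beta)\sigma}{\omega^2}\Big)p .
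\]
Barta's comparison gives $z\le3$. Since $p^2d\zeta=(1-\sigma)^{1-\beta}\omega\,ds$, the Rayleigh quotient gives
\[
z\ge3-\beta(1-\beta)\frac{\bar\sigma}{1-\beta\bar\sigma},
\]
where $\bar\sigma$ is the mean of $\sigma$ for the weight $(1-\sigma)^{1-\beta}\omega^{-1}ds$. This weight is $(1-\sigma)^{1-3\beta/2}ds$ times the factor $(1-\sigma)^{\beta/2}/\omega$, which is non-increasing in $\sigma$. Removing the factor cannot lower the mean, and a Beta integral then gives $\bar\sigma\le1/(5-3\beta)$. Hence
\[
z\ge3-\frac{\beta(1-\beta)}{5-4\beta}>2.9 ,
\]
where the last step uses $10\beta^2-14\beta+5>0$. We have proved
\begin{equation}\label{bright}
\frac{2.9}{1+\gamma}<k_c^2\le\frac{3}{1+\gamma}.
\end{equation}
This fixes $k_c$ to within $2\%$ for every $\gamma$. In physical units it implies $k_c^2<3/(4g_2)$ at all densities, whereas the local cutoff grows without bound with the density.

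We now prove nonlinear stability for $\gamma>0$ and $k_1>k_c$. Let $X$ be the space of $\psi\in H^1(\mathbb R\times\Sigma)$ with $|\psi|^2\in H^1$, with the distance $\|\psi-\tilde\psi\|_{H^1}+\||\psi|^2-|\tilde\psi|^2\|_{H^1}$. Consider solutions that are continuous in $X$ and conserve $S$ and $N=\int|\psi|^2$. The statement is that such a solution, if it starts close enough to $f$, stays arbitrarily close to the orbit $\{e^{i\theta}f(x-x_0)\}$ throughout its interval of existence.

The functions $F^2$ and $F^4$ have bounded continuous second derivatives. Hence $S_1$ and $N=\int F(v)^2$ are $C^2$ functionals of $v\in H^1$. At $v_0$ the Hessian of $S_1$ is $2(-\nabla^2+\chi_{xx}/\chi)$. It is coercive on all non-constant transverse modes, because $k_1>k_c$.

On the constant mode, the Hessian has one negative eigenvalue and kernel $\chi$. Differentiating the profile equation in $\alpha$ gives $S_1''\,\partial_\alpha v_0=-N'$, so
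\[
\langle (S_1'')^{-1}N',N'\rangle=-\frac{dN}{d\alpha}<0 .
\]
The Hessian is therefore coercive on the subspace orthogonal to $\chi$ and $N'$. The argument of Ref.~\cite{GSS} then gives constants $C,c>0$ such that, near the translates of $v_0$,
\[
S(\psi)-S(f)+C\big(N(\psi)-N(f)\big)^2\ge K(\psi)+c\inf_{x_0}\|v-v_0(\cdot-x_0)\|_{H^1}^2 .
\]
The left side is conserved, and $\psi\mapsto v$ is continuous from $X$ to $H^1$. Both terms on the right thus remain small.

It remains to control the phase. Suppose that $v_j\to v_0$ in $H^1$ and $K(\psi_j)\to0$. The functions $F$ and $F^2$ have bounded continuous derivatives, so $|\psi_j|\to f$ and $|\psi_j|^2\to f^2$ in $H^1$. Any weak limit $\psi$ of $\psi_j$ has $|\psi|=f>0$ and $\|\nabla\psi\|\le\|\nabla f\|$. This forces $\psi=e^{i\theta}f$ with constant $\theta$. The $H^1$ norms converge, so the convergence is strong. This completes the proof of (i).

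\section{Dark soliton in a repulsive MGPE}

Let $0\le\gamma<1$ and $0\le U<1$. In the co-moving frame the soliton is $\sqrt\rho\,e^{i\phi}e^{-it}$, with \cite{KB,dLLQ}
\[
\phi_x=U\Big(1-\frac1\rho\Big),\qquad \rho_x^2=\frac{4(1-\rho)^2(\rho-U^2)}{1-\gamma\rho}.
\]
Put $b=\sqrt{1-U^2}$, $u=U/b$ and $\eta=u^2$. Then $\rho=U^2+b^2\sigma$, with
\begin{equation}\label{scale}
\zeta=\frac{bx}{\sqrt{1-\gamma U^2}},\qquad \beta=\frac{\gamma b^2}{1-\gamma U^2}=\frac{\gamma}{1+\eta(1-\gamma)} .
\end{equation}
A transverse wavenumber $k$ corresponds to the scaled value $z$ given by $k^2=b^2(1+\eta\beta)z$.

\medskip\noindent\textit{The linearized energy.}
First let $U>0$. Set $\Omega=\sqrt{1-\gamma\rho}$, and define $v(\rho)$ by $dv/d\rho=\Omega/(2\sqrt\rho)$. The action in the co-moving frame is
\[
S=\int\rho\,\big|\nabla\phi-U(1-1/\rho)\mathbf e_x\big|^2+|\nabla v|^2+(1-\rho)^2(1-U^2/\rho).
\]
In terms of $A=\delta v$ and $B=\sqrt\rho\,\delta\phi$, its quadratic part is
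\begin{equation}\label{hyd}
\int\Big[A_x^2+\frac{v_{xxx}}{v_x}A^2+\Big(B_x-\frac{\rho_x}{2\rho}B-\frac{2U}{\rho\Omega}A\Big)^2+k^2(A^2+B^2)\Big]dx ,
\end{equation}
where $v_x=bs(1-\rho)/\sqrt\rho$. We rotate the perturbation by setting
\[
w_1+iw_2=(A+iB)\,\frac{bs+iU}{\sqrt\rho}.
\]
The map $\delta\psi\mapsto w$ has determinant $\Omega$, so the linearized equation has the form (\ref{lin}). We claim that, up to a constant factor, Eq.~(\ref{hyd}) equals $Q[w]+z\|w\|^2$, where
\begin{equation}\label{Q}
Q[w]=\int\Big[\Big(w_1'+\frac{2s}{\omega}w_1+\frac{2u}{\omega}w_2\Big)^2+w_2'^2+Vw_2^2\Big]d\zeta .
\end{equation}

To check this, work in the variable $\zeta$ and complete the square as in Eq.~(\ref{square}), for $A$ in Eq.~(\ref{hyd}) and for $w_2$ in Eq.~(\ref{Q}). Away from the origin, each integrand at $k=0$ becomes $|w'-\mathcal Rw|^2$ plus a total derivative, for some matrix $\mathcal R(\zeta)$. In both cases the square vanishes on the phase mode $w=(-u,s)$ and on the translation mode $w=(1-\sigma,0)$. These modes are independent for $\zeta\ne0$, so the two matrices coincide.

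The total derivatives differ by the derivative of $v''A^2/v'-s'w_2^2/s$. For smooth $w$ this function is smooth at the origin, since $A=(bsw_1+Uw_2)/\sqrt\rho$. It therefore contributes nothing, which proves the claim. For $U=0$ the soliton is $s$ itself, and Eq.~(\ref{Q}) follows directly with $w=(\omega\,{\rm Re}\,\delta\psi,\ {\rm Im}\,\delta\psi)$.

The form $Q$ has the structure required for Eq.~(\ref{HF}), with
\[
\mathcal Dw=(\dot w_1+2sw_1+2uw_2,\ \ \dot w_2-\dot sw_2/s).
\]

Let $L=-\partial_\zeta^2+V$. The potential is negative and decays exponentially, and the bounded zero-energy solution $s$ has one node. Thus $L$ has exactly one negative eigenvalue $-z_b(\beta)$, with normalized eigenfunction $h>0$. Since $Q\ge0$ whenever $w_2\perp h$, the form $Q$ has at most one negative direction.

Write $d=\partial_\zeta+2s/\omega$. For $z>0$, minimizing $Q+z\|w\|^2$ over $w_1$ leaves the form of the scalar operator
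\begin{equation}\label{M}
M_z=L+z+4\eta z\,T_z^{-1},\qquad T_z=\omega(dd^*+z)\omega .
\end{equation}
For $P=\omega p$, an integration by parts gives
\[
\|d^*P\|^2=\|P'+sP/\omega\|^2+3\int(W+\sigma)p^2\,d\zeta .
\]
Since $W+\sigma\ge1$,
\begin{equation}\label{Tlow}
T_z\ge3+z\omega^2 .
\end{equation}
In particular, $\langle h,M_zh\rangle<0$ for small $z$, while $M_z>0$ for $z>z_b$. The negative spectrum of $Q$ is therefore one simple eigenvalue $-z_c$, with $0<z_c\le z_b$. The operator $M_{z_c}$ is non-negative and has a null vector, and
\begin{equation}\label{kc}
k_c^2=b^2(1+\eta\beta)\,z_c(\eta,\beta).
\end{equation}

We also need the explicit form of $T_z$. Expanding $\|{-\omega p'}+s(2+\beta W)p\|^2$ and using Eq.~(\ref{id}) gives
\begin{equation}\label{T}
T_z=-\partial_\zeta\,\omega^2\partial_\zeta+V+4+\beta\sigma W(2+\beta W)+z\omega^2 .
\end{equation}
At $\beta=0$ this is $L+4+z$, with $h\propto\sech\zeta$ and $z_b=1$. Equation (\ref{M}) then reproduces Eq.~(\ref{KT}).

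\medskip\noindent\textit{The black soliton.}
For $U=0$ we have $\beta=\gamma$ and $k_c^2=z_b(\gamma)$. We first bound $z_b$. Define $p>0$ by $p'/p=(s'-n)/s$ with $n=1-\beta\sigma/6$. This function is smooth and decays exponentially. It satisfies $-Lp=\mathcal Bp$ with
\[
\mathcal B=\frac{n^2-(sn)'}{\sigma}=1-\frac\beta3+\frac{\beta^2\sigma}{36}-\frac{(1-\sigma)(1-\omega)^2}{2\sigma\omega}.
\]
Clearly $\mathcal B\le(1-\beta/6)^2$. Using $1-\sigma\le\omega^2$ and $\beta\sigma=1-\omega^2$, we also get
\[
\mathcal B\ge1-\frac\beta3-\beta\Big[\frac{\omega(1-\omega)}{2(1+\omega)}-\frac{1-\omega^2}{36}\Big].
\]
The bracket is at most $1/15$. Indeed, this is equivalent to $17-73\omega+85\omega^2-5\omega^3\ge0$, which follows from $17-73\omega+80\omega^2>0$. Hence
\begin{equation}\label{zb}
1-\tfrac25\beta\le z_b\le(1-\beta/6)^2 .
\end{equation}

Next consider the true ground state, and now let $n=s'-sh'/h$. From $(nh)'=-z_bsh$ we see that $n>0$ for $\zeta>0$, and that
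\[
(sn)'=n^2-z_b\sigma,\qquad n\to\sqrt{z_b}\quad\text{as }\zeta\to\infty .
\]
Compare $n$ with $n_-=\sqrt{z_b}\,s$ and $n_+=\sqrt{z_b(2-\sigma)}$, which have the same limit. For $\zeta>0$,
\[
(sn_-)'>0=n_-^2-z_b\sigma ,
\]
\[
(sn_+)'=\frac{2\sqrt{z_b}\,(1-\sigma)^2}{\omega\sqrt{2-\sigma}}\le\sqrt{2z_b}\,(1-\sigma)<n_+^2-z_b\sigma .
\]
The last step uses $z_b>1/2$. If $n\le n_-$ at some $\zeta>0$, then $s(n_--n)$ increases strictly from that point on and cannot tend to zero. The same argument excludes $n\ge n_+$. So $0<n^2-z_b\sigma<2z_b(1-\sigma)$, and Eq.~(\ref{HF}) gives
\begin{equation}\label{mono}
\partial_\beta z_b=-\int\frac{n^2-z_b\sigma}{2\omega^2}\,h^2d\zeta\ \in\ (-z_b,\,0).
\end{equation}
The cutoff of the black soliton thus decreases strictly with $\gamma$.

Equation (\ref{mono}) also shows that $\beta z_b(\beta)$ increases strictly. For $U>0$ and $\gamma>0$ we have $\beta<\gamma$ and $b^2(1+\eta\beta)=\beta/\gamma$. Therefore
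\[
k_c^2(U,\gamma)\le\frac\beta\gamma\,z_b(\beta)<z_b(\gamma)=k_c^2(0,\gamma).
\]
For $\gamma=0$ the same conclusion follows from Eq.~(\ref{KT}).

As $\beta\to1$, we have $s\to\sin\zeta$ and $W\to1$ on $|\zeta|<\pi/2$, while $\int W\,d\zeta=\int_{-1}^1ds/\omega\to\pi$. Hence $V$ converges in $L^1$ to a square well of depth $1$ and width $\pi$. The ground state of this well is $\cos q\zeta$ inside, with $q\tan(\pi q/2)=\sqrt{1-q^2}$. So
\[
z_b\to1-q^2,\qquad q=\cos(\pi q/2)\approx0.5946 .
\]
This proves (ii). Since $\cos(0.3\pi)<0.6$, we have $q<0.6$, and so $z_b>0.64$ for all $\beta$.

\medskip\noindent\textit{Two-sided bounds for moving solitons.}
Put $\Delta=\beta(0.9+2.5\beta)$. We show that
\begin{equation}\label{sand}
z_c\Big(1+\frac{4\eta}{3+z_c+\Delta}\Big)\le z_b\le z_c\Big(1+\frac{4\eta}{3+(1-\beta)z_c}\Big).
\end{equation}
The right inequality follows from $\langle h,M_{z_c}h\rangle\ge0$ and Eq.~(\ref{Tlow}).

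For the left one, let $p$ be the null vector of $M_{z_c}$. Write $T=T_{z_c}$ and $E=1+4\eta T^{-1}$. Since $L\ge-z_b|h\rangle\langle h|$, the Cauchy-Schwarz inequality gives
\[
z_c\langle p,Ep\rangle\le z_b\langle h,p\rangle^2\le z_b\langle p,Ep\rangle\langle h,E^{-1}h\rangle .
\]
Now $E^{-1}=T/(T+4\eta)$ is a concave function of $T$. By Jensen's inequality, $z_c(1+4\eta/\bar T)\le z_b$, where $\bar T=\langle h,Th\rangle$. Finally,
\[
\max\sigma W=(1+\sqrt{1-\beta})^{-2}\le\frac{1+3\beta}{4},
\]
because the middle expression is convex in $\beta$ and lies below its chord. Equations (\ref{T}) and (\ref{zb}) then give
\[
\bar T\le4+z_c-z_b+\tfrac14\beta(2+\beta)(1+3\beta)\le3+z_c+\Delta .
\]
This proves Eq.~(\ref{sand}). Both of its outer expressions increase with $z_c$.

\medskip\noindent\textit{The crossover speed.}
Fix $0<\gamma<1$. We compare the MGPE and the local GP equation at equal speed and background density through the ratio
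\[
R=\frac{k_c^2}{k_0^2}=\frac{(1+\eta\beta)\,z_c}{z_0}.
\]

First, $R<1$ at $U=1/\sqrt5$. Here $\eta=1/4$ and $z_0=(\sqrt{21}-3)/2>0.79$. If $R\ge1$, the left inequality of Eq.~(\ref{sand}) and Eq.~(\ref{KT}) give
\[
\Big(1+\frac\beta4\Big)z_b\ge1-\frac{(1-z_0)\Delta}{3+z_0+\Delta}\ge1-\frac{0.21\,\Delta}{3.79+\Delta}.
\]
By Eq.~(\ref{zb}), the left side is at most $1-\frac\beta{12}(1+\beta/2)$. Together these require
\[
(1+\beta/2)(3.79+\Delta)\le2.52\,(0.9+2.5\beta).
\]
But the left side exceeds the right by at least $1.522-3.505\beta+2.95\beta^2$, which is positive because its discriminant is negative.

Second, $R>1$ at $U=2/3$, where $\eta=4/5$. Put $\theta=1.8\beta/(1+0.8\beta)\le1$. If $R\le1$, the right inequality of Eq.~(\ref{sand}) gives
\[
(1+0.8\beta)z_b\le1+\frac{z_0(1-z_0)\theta}{3+(1-\theta)z_0}\le1+\frac\theta{12}.
\]
For $\beta\le0.9$, inserting $z_b\ge1-0.4\beta$ gives $0.4-0.256\beta^2\le0.15$, which is false. For $\beta>0.9$, the left side exceeds $1.72\times0.64>13/12$, which is again a contradiction.

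Third, $R$ increases strictly through every point where it equals $1$. Let $p$ be the normalized null vector of $M_{z_c}$, and let $\kappa=\langle p,T^{-1}p\rangle$. Equation (\ref{Tlow}) gives
\[
\frac1\kappa\ge3+(1-\beta)z_c,\qquad \|\omega T^{-1}p\|^2\le\frac{\kappa}{3+z_c}.
\]
Differentiating $\langle p,M_{z_c}p\rangle=0$ at fixed $\beta$ therefore yields
\[
-\partial_\eta\ln z_c=\frac{4\kappa}{1+4\eta\kappa-4\eta z_c\|\omega T^{-1}p\|^2}\le\frac4\Lambda,\qquad \Lambda=3+(1-\beta)z_c+\frac{12\eta}{3+z_c}.
\]
From Eq.~(\ref{KT}),
\[
-\partial_\eta\ln z_0=\frac4{\Lambda_0},\qquad \Lambda_0=3+z_0+\frac{12\eta}{3+z_0}.
\]
At fixed $\gamma$, Eq.~(\ref{scale}) gives
\[
\frac{d\beta}{d\eta}=-\frac{\beta(1-\beta)}{1+\eta},\qquad \frac{d}{d\eta}\ln(1+\eta\beta)=\frac{\beta}{1+\eta}.
\]
Combining these with Eq.~(\ref{HF}),
\[
\frac{d\ln R}{d\eta}\ge\frac{\beta}{2(1+\eta)}-\frac{4(\Lambda_0-\Lambda)}{\Lambda\Lambda_0}.
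\]
Where $R=1$ we have $z_c=z_0/(1+\eta\beta)\le z_0$. Equation (\ref{KT}) implies $z_0(1+\eta)\le1$, so
\[
\Lambda_0-\Lambda\le z_0-(1-\beta)z_c\le\beta z_0(1+\eta)\le\beta .
\]
Also $\Lambda\ge3(1+\eta)$ and $\Lambda_0\ge3$. Hence
\[
\frac{d\ln R}{d\eta}\ge\frac{\beta}{1+\eta}\Big(\frac12-\frac49\Big)>0\qquad\text{whenever }R=1 .
\]
It follows that $R=1$ at exactly one speed $U_*(\gamma)$, with
\begin{equation}
\frac1{\sqrt5}<U_*(\gamma)<\frac23,\qquad R<1\ \text{ for }U<U_*,\qquad R>1\ \text{ for }U>U_* .
\end{equation}

The limit of weak non-locality can be found exactly. At $\beta=0$, the ground state of $Q$ satisfies
\[
w=\Big(-\frac{6us}{3+z_0},\ 1\Big)\sech\tau,\qquad \mathcal Dw=\Big(\frac{2uz_0}{3+z_0},\ -\frac1s\Big)\sech\tau .
\]
Since $\sech^2\tau\,d\tau=ds$, the integrals in Eq.~(\ref{HF}) and in the norm are polynomial. Eliminating $u^2=(1-z_0)(3+z_0)/(4z_0)$ from them gives
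\begin{equation}\label{first}
\ln R=\beta\Big[\eta-\frac{9+16z_0-5z_0^2}{15(3+z_0^2)}\Big]+O(\beta^2),
\end{equation}
uniformly for $1/4\le\eta\le4/5$. The bracket vanishes precisely when
\[
15z_0^4+10z_0^3+64z_0^2+126z_0-135=0 .
\]
This equation has one positive root, $z_0\approx0.73295$, which corresponds to $\eta\approx0.3400$. Hence $U_*(\gamma)$ converges to the corresponding speed, approximately $0.5037$, as $\gamma\to0$. This proves (iii).

The loss of stability for fast solitons can be large. As $U\to1$ at fixed $\gamma$, we have $\beta\to0$, and Eq.~(\ref{sand}) gives $\eta z_c\to3/4$. The same limit holds for $\eta z_0$. Therefore
\[
R\to\frac1{1-\gamma}\qquad\text{as }U\to1 .
\]
This agrees with the Kadomtsev-Petviashvili description of shallow solitons, in which non-locality weakens the dispersion \cite{HF}.

\section{Discussion}

We have determined how the non-local term of the MGPE changes the transverse stability of its solitons. For a bright soliton of given peak density, the critical width grows as $\sqrt{1+\gamma}$, to within $2\%$.

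In a repulsive BEC, a waveguide excludes transverse instability for all dark solitons exactly when it does so for the black one. Non-locality widens such a waveguide, but by less than $25\%$. For an individual dark soliton, non-locality helps only below the speed $U_*$. The speeds at which suppression was found numerically in Ref.~\cite{ATF}, for a related model, all lie below $1/\sqrt5$.

For dark solitons our results concern the linearized flow of the modes with $k>0$. The mode $k=0$ is the one-dimensional problem, where orbital stability for $0\le\gamma<1$ is proved in Refs.~\cite{LQ1,LQ2}. We do not claim nonlinear stability of dark solitons in a waveguide. Their energy loses coercivity where the density exceeds $1/\gamma$, and in two or three dimensions the energy norm does not control the maximum density.

We have also taken the MGPE as given and the waveguide as uniform. In a real gas, higher gradient corrections matter once $\gamma$ is of order one. Equation (\ref{first}), which is of first order in $g_2$, is the prediction least sensitive to them. The corresponding problem in a harmonic trap, where the transverse modes do not separate, remains open.

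\end{document}
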